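\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
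\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Finite-dimensional irreducible representations\\ of the Racah algebra of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{14cm}
\begin{center}{\bf Abstract}\end{center}
The finite-dimensional irreducible representations of the Racah algebra $R(n)$ are classified for all $n\geq3$, with no assumption on the central elements or on the spectrum of the generators. Those of the special Racah algebra $sR(n)$ form three explicit families, for which we give the dimensions and all the equivalences. Any other one has dimension one or comes from the rank one algebra. We also show that the commuting generators $C_{12},C_{123},\dots$ always have a cyclic vector, so that they are diagonalizable exactly when their joint spectrum is nondegenerate. The main tool is a correspondence with weight modules of $\fso_{2n+2}$.

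\medskip
\textbf{MSC2020 database:} 16G60; 17B10; 33C80
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The Racah algebra $R(3)$ is the quadratic algebra behind the $6j$-symbols and the bispectrality of the Racah polynomials \cite{GZ}. Its finite-dimensional irreducible modules have been classified by Huang and Bockting-Conrad \cite{HB}. The algebra $R(n)$, of rank $n-2$, was introduced in \cite{DGVV} and describes the recoupling of $n$ representations of $\fsl_2$. It has a family of Casimir elements. The quotient in which they vanish is the special Racah algebra $sR(n)$, which is the centralizer of the diagonal $\fsl_2$ in $U(\fsl_2)^{\otimes n}$ \cite{CGPV}.

In higher rank, particular representations are known. Cramp\'e, Frappat and Ragoucy \cite[Theorem 3.2]{CFR} constructed irreducible representations of $sR(4)$ with a basis indexed by a triangle. They assume that $C_{12}$ and $C_{123}$ are diagonal with nondegenerate joint spectrum, and that the parameters obey some inequalities. Iliev \cite{Il} proved, in any rank and under conditions on the parameters, the irreducibility of representations indexed by a simplex. Truncated domains appear in the work of Iliev and Xu on Hahn polynomials \cite{IX}. Multiplicity spaces of generic Verma modules are studied in \cite{KL}, and a representation of $R(4)$ in a split basis is given in \cite{PB}. The classification is raised as a problem in \cite{CGPV} and in \cite{CFR}. The latter paper asks specifically about other regions, degenerate spectra, nondiagonalizable generators, nonzero Casimir elements and higher rank. To our knowledge, no classification was available for any $n\geq4$.

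In this paper, we classify the finite-dimensional irreducible representations of $R(n)$ for every $n$. Section \ref{sec:alg} gives a presentation of $R(n)$ which is symmetric in $n+1$ indices, and a set of linear relations obeyed by the Casimir elements. Section \ref{sec:special} treats $sR(n)$. Theorem \ref{th:special} states that its irreducible representations are the spaces of invariants of finite-dimensional $\fsl_2$-modules, a family indexed by truncated simplices, and a family indexed by boxes. In section \ref{sec:full}, theorem \ref{th:full} shows that nonzero Casimir elements bring nothing more than one-dimensional representations and representations of $R(3)$. Section \ref{sec:spec} deals with the joint spectrum of $C_{12},C_{123},\dots$ (theorem \ref{th:cyclic}) and comes back to rank two. We close with open problems in section \ref{sec:concl}.

The proof for $sR(n)$ realizes its modules as weight spaces of $\fso_{2n+2}$-modules and then applies a theorem of Fernando \cite{Fe}. Several ingredients have precedents. The dual pair $(\fsl_2,\fso_{2m})$ and the associated ring of differential operators are classical \cite{LS}, and this Howe duality was related to $R(n)$ in \cite{GVVZ}. Passing between a weight module and one of its weight spaces is a standard device, recently used for $\fsl_3$ and the rank one Racah algebra in \cite{GHN}. General methods for weight modules with a prescribed annihilator are developed in \cite{Ma,KR}, with $\fso_8$ among the examples of \cite{KR}.

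\section{Racah algebra $R(n)$\label{sec:alg}}

Everything is over $\CC$. We fix $n\geq3$, set $m=n+1$ and write $\NN=\{0,1,2,\dots\}$.

\subsection{Definitions and Casimir elements}

Following \cite{CGPV}, $R(n)$ is generated by symmetric elements $P_{ij}$ and antisymmetric elements $F_{ijk}$, with indices in $\{1,\dots,n\}$. The $P_{ii}$ are central and, for distinct indices,
\begin{align}
&[P_{ij},P_{kl}]=0,\qquad [P_{ij},P_{jk}]=2F_{ijk},\label{eq:R0}\\
&[P_{jk},F_{ijk}]=P_{ik}(P_{jk}+P_{jj})-(P_{jk}+P_{kk})P_{ij},\label{eq:R1}\\
&[P_{kl},F_{ijk}]=P_{ik}P_{jl}-P_{il}P_{jk},\label{eq:R2}\\
&[F_{ijk},F_{jkl}]=-(F_{ijl}+F_{ikl})P_{jk},\qquad [F_{ijk},F_{klr}]=F_{ilr}P_{jk}-F_{jlr}P_{ik}.\label{eq:R3}
\end{align}
The generators used in \cite{CFR} are $C_I=\frac12\sum_{i,j\in I}P_{ij}$.

Let $\det P_{ijk}^{abc}$ be the minor with rows $i,j,k$ and columns $a,b,c$, each monomial being averaged over the orderings of its factors. For distinct indices, set
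\begin{align}
w_{ijk}&=F_{ijk}^2+\tfrac12\det P_{ijk}^{ijk}-\tfrac13\big(\{P_{ij},P_{ik}\}+\{P_{ij},P_{jk}\}+\{P_{ik},P_{jk}\}\nonumber\\
&\hspace{5cm}+P_{ij}P_{kk}+P_{ik}P_{jj}+P_{jk}P_{ii}\big),\\
\omega_{ijkl}&=-\tfrac12\{F_{ijk},F_{jkl}\}-\tfrac12\det P_{ijk}^{jkl}+\tfrac13\big(P_{ij}P_{kl}+P_{ik}P_{jl}+P_{il}P_{jk}\big).\label{eq:omega}
\end{align}
By \eqref{eq:R3}, $\omega_{ijkl}$ is the element $-x_{ijkl}$ of \cite{CGPV}. These Casimir elements generate an ideal $\cI$, and $sR(n)=R(n)/\cI$.

Let $U=U(\fsl_2)$, with standard generators $e,f,h$. We use three results of \cite{CGPV}.
\begin{itemize}
\item[(F1)] The elements $w_{ijk}$ and $\omega_{ijkl}$ are central and symmetric in their indices.
\item[(F2)] In $R(4)$ one has $\sum_{j=1}^4P_{ij}\varphi_j=0$, where $\varphi=(F_{234},-F_{134},F_{124},-F_{123})^t$.
\item[(F3)] The algebra $sR(n)$ is isomorphic to the centralizer of the diagonal $\fsl_2$ in $U^{\otimes n}$, through
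\begin{equation}\label{eq:real}
P_{ij}\mapsto e_if_j+f_ie_j+\tfrac12h_ih_j .
\end{equation}
\end{itemize}

\subsection{A symmetric presentation}

The elements of $\Omega=\{1,\dots,m\}$ are called \emph{legs}. We define $P_{im}=P_{mi}=-\sum_{j\leq n}P_{ij}$ and $P_{mm}=\sum_{i,j\leq n}P_{ij}$, and extend the definition of $C_I$ to $I\subseteq\Omega$. Then $C_I=C_{\Omega\setminus I}$, and in particular $C_m=C_{1\dots n}$. The next proposition is proved in appendix \ref{app}.

\begin{prop}\label{pr:sym}
The algebra $R(n)$ is presented by generators $P_{ab}=P_{ba}$, $a,b\in\Omega$, and the following relations, where $F_{abc}=\frac12[P_{ab},P_{bc}]$ and the legs in \eqref{eq:S2} and \eqref{eq:S3} are distinct:
\begin{align}
&P_{aa}\ \text{is central},\qquad \textstyle\sum_{b\in\Omega}P_{ab}=0,\label{eq:S1}\\
&[P_{ab},P_{cd}]=0,\qquad [P_{ab},P_{ac}+P_{bc}]=0,\label{eq:S2}\\
&[P_{cd},F_{abc}]=P_{ac}P_{bd}-P_{ad}P_{bc}.\label{eq:S3}
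\end{align}
\end{prop}

So $\fS_{n+1}$ acts on $R(n)$, as anticipated in \cite{CFR}; see \cite{CFPR} for the $q$-deformed analogue. More generally, any map $\theta:\Omega\to\Omega'$ between sets of legs gives a homomorphism
\begin{equation}\label{eq:theta}
\theta^*:\ P_{a'b'}\mapsto\sum_{\theta(a)=a',\ \theta(b)=b'}P_{ab}
\end{equation}
from the algebra on $\Omega'$ to the algebra on $\Omega$. Indeed, \eqref{eq:S2} shows that $C_I$ and $C_{I'}$ commute when $I,I'$ are nested or disjoint, and that $\theta^*F_{a'b'c'}$ is the corresponding sum of $F_{abc}$. The images of \eqref{eq:S2} and \eqref{eq:S3} are then sums of relations of the same form. We use \eqref{eq:theta} to merge legs. We also use it for the inclusion of a set $J\subseteq\Omega$ of four legs, which gives a surjection
\[
\pi_J:R(n)\to R(3)
\]
killing $P_{ab}$ unless $a,b\in J$.

Let $\fs$ be the diagonal $\fsl_2$ in $U^{\otimes m}$. By the PBW theorem, $U^{\otimes n}\to U^{\otimes m}/U^{\otimes m}\fs$ is an isomorphism of $\fs$-modules. Hence
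\begin{equation}\label{eq:Z}
sR(n)\cong (U^{\otimes m})^{\fs}/(U^{\otimes m}\fs)^{\fs},
\end{equation}
and \eqref{eq:real} holds for all legs. Therefore $\cI$ is stable under $\fS_m$, and it contains $\omega_{abcd}$ for any four legs. When $n\geq4$, all these elements are central and symmetric by (F1), and we write $\omega_J$ for $J=\{a,b,c,d\}$.

\subsection{Relations obeyed by the Casimir elements}

Filter $R(n)$ by $\deg P_{ij}=2$ and $\deg F_{ijk}=3$. The associated graded algebra is commutative. For $n=4$, consider in it the matrix
\begin{equation}\label{eq:W}
W=\varphi\varphi^t+\tfrac12\operatorname{adj}(P),\qquad P=(P_{ij})_{i,j\leq4}.
\end{equation}
Its entry $W_{ii}$ is the symbol of $w_{jkl}$, where $\{i,j,k,l\}=\{1,2,3,4\}$. Each off-diagonal entry is the symbol of $\omega_{1234}$.

\begin{lemm}\label{lem:low}
Let $n=3$ or $4$. An element of $\cI$ of degree at most $5$ is zero. One of degree at most $7$ is a linear combination of the $w_{ijk}$ and, if $n=4$, of $\omega_{1234}$.
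\end{lemm}

\proof We use the second fundamental theorem for the invariants of $\fsl_2^{\,n}$ (\cite{We}, recalled in \cite[section 5]{CGPV}). It says that the relations between the symbols of $P_{ij}$ and $F_{ijk}$ in $\operatorname{gr}U^{\otimes n}$ are generated by $F_{123}^2+\frac12\det P$ if $n=3$, and by the entries of $P\varphi$ and $W$ if $n=4$. The leading part of an element of $\cI$ of degree $d$ is such a relation. The entries of $P\varphi$ vanish in $\operatorname{gr}R(4)$ by (F2). The other generating relations have degree $6$, and there is no element of degree $1$. So for $d\leq7$, the element has in fact degree at most $d-1$, after subtracting a combination of Casimir elements when $d=6$. We conclude by induction on $d$.
\endproof

\begin{prop}\label{pr:cas}
One has $w_{ijk}=\sum_{d\in\Omega\setminus\{i,j,k\}}\omega_{ijkd}$. Moreover, for five distinct legs,
\begin{equation}\label{eq:key}
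P_{ab}\,\omega_{bcdd'}=P_{bc}\,\omega_{abdd'} .
\end{equation}
\end{prop}

\proof The first index of \eqref{eq:omega} occurs exactly once in each monomial, and so does the last. Thus $\omega$ is additive in these two indices when legs are merged. Merging all legs other than $i,j,k$ reduces the first identity to $w_{123}=\omega_{1234}$ in $R(3)$. There $F_{234}=-F_{123}$ and $P_{i4}=-P_{i1}-P_{i2}-P_{i3}$, so both sides have the same symbol. Their difference lies in $\cI$ and vanishes by lemma \ref{lem:low}.

For \eqref{eq:key}, take first $n=4$ and put $d_a=\omega_{\Omega\setminus\{a\}}$. By the first identity, $W_{22}$ is the symbol of $d_2+d_5$, while $W_{k2}$ is that of $d_5$ for $k\neq2$. Hence the class in degree $8$ of
\[
\Theta=P_{12}\,d_2-P_{15}\,d_5=P_{12}\,d_2+(P_{11}+P_{12}+P_{13}+P_{14})\,d_5
\]
is $(PW)_{12}$. It vanishes, since $PW=\frac12\det P\cdot1$ by (F2). Lemma \ref{lem:low} gives $\Theta=\sum_a\kappa_ad_a$ with $\kappa_a\in\CC$. Now $\pi_{\Omega\setminus\{a\}}$ kills $\Theta$ and all $d_b$ with $b\neq a$. It sends $d_a$ to $w_{123}$, which is nonzero because it equals $\frac12$ in the representation $P_{ij}=\delta_{ij}$ of $R(3)$. So $\Theta=0$, and \eqref{eq:key} follows for $n=4$ by symmetry.

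For general $n$, fix $a,b,c$ and let $\Theta(d,d')$ be the difference of the two sides of \eqref{eq:key}. Split the other legs into two blocks $D,D'$ and merge each block. The case $n=4$ shows that $t(D)=\sum_{d\in D,\,d'\in D'}\Theta(d,d')$ is zero. Finally, $2\Theta(d,d')=t(\{d\})+t(\{d'\})-t(\{d,d'\})=0$.
\endproof

\section{Representation theory of $sR(n)$\label{sec:special}}

For $\nu\in\CC^m$, we set $\lambda_a=\nu_a-1$ and
\begin{equation}
\Lambda(\nu_a)=\tfrac14(\nu_a^2-1),\qquad N(\nu)=1+\tfrac12\sum_{a\in\Omega}\lambda_a,\qquad S(\nu)=\{a\in\Omega\ |\ \nu_a\notin\ZZ_{>0}\}.
\end{equation}
On an irreducible finite-dimensional module, $C_a=\Lambda(\nu_a)$ for a vector $\nu$ which is unique up to the signs of its entries. Sign vectors $\sigma\in\{\pm1\}^m$ act entrywise, and $s_a$ changes the sign of the entry $a$ only. We call $\nu$ \emph{resonant} if $N(\sigma\nu)\in\ZZ$ for some $\sigma$.

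\subsection{Three families of representations\label{sec:fam}}

Let $L(\nu_k)$ be the simple $\fsl_2$-module of highest weight $\lambda_k$. We realize it on the polynomials in $z_k$, of degree less than $\nu_k$ when $\nu_k\in\ZZ_{>0}$, by
\[
e_k=\partial_k,\qquad h_k=\lambda_k-2z_k\partial_k,\qquad f_k=\lambda_kz_k-z_k^2\partial_k .
\]
Fix a leg $b$. By (F3), $sR(n)$ acts on functions of the $z_k$, $k\neq b$, through $P_{kk}=2\Lambda(\nu_k)$ and
\begin{equation}\label{eq:diff}
P_{kl}=\tfrac12\lambda_k\lambda_l-(z_k-z_l)^2\partial_k\partial_l+(z_k-z_l)(\lambda_k\partial_l-\lambda_l\partial_k),\qquad k\neq l,\quad k,l\neq b.
\end{equation}
These elements generate $sR(n)$. We denote by $M_b^d$ the submodule of $\bigotimes_{k\neq b}L(\nu_k)$ formed by the homogeneous polynomials of degree $d$ killed by $e=\sum_k\partial_k$.

\paragraph{Invariants.} If $S(\nu)=\emptyset$, let $A(\nu)=\big(\bigotimes_{a\in\Omega}L(\nu_a)\big)^{\fs}$, with the action \eqref{eq:Z}. By the Clebsch--Gordan rule, it is nonzero if and only if $N(\nu)\in\ZZ$ and $N(s_a\nu)\geq0$ for all $a$.

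\paragraph{Truncated simplices.} Suppose that $S=S(\nu)$ has at least two elements and that $N=N(\nu)\in\NN$. Choose distinct $a,b\in S$ and let $V(\nu)=M_b^N$. A basis is
\begin{equation}\label{eq:Vbasis}
\prod_{k\neq a,b}(z_k-z_a)^{p_k},\qquad p_k\in\NN,\quad \sum_kp_k=N,\quad p_k<\nu_k\ \text{ for }k\notin S.
\end{equation}
This space is nonzero unless $|S|=2$ and $N>\sum_{k\notin S}\lambda_k$.

\paragraph{Boxes.} Suppose that $\nu$ is not resonant, and let $T=\{a,b,c\}$ be a set of three legs containing $S(\nu)$. Let $B_T(\nu)$ be the space with basis
\begin{equation}\label{eq:Bbasis}
(z_c-z_a)^{N(\nu)-\sum_kp_k}\prod_{k\notin T}(z_k-z_a)^{p_k},\qquad p_k\in\NN,\quad p_k<\nu_k,
\end{equation}
and with the action \eqref{eq:diff}. Its dimension is $\prod_{k\notin T}\nu_k$.

\medskip
We shall see that $B_T(\nu)$ is indeed stable, and that the choices of $a,b,c$ do not affect the isomorphism classes.

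\subsection{Link with $\fso_{2n+2}$}

Let $\cD$ be the Weyl algebra in the variables $x_a,y_a$, $a\in\Omega$. Put
\[
e_a=x_a\partial_{y_a},\quad f_a=y_a\partial_{x_a},\quad h_a=x_a\partial_{x_a}-y_a\partial_{y_a},\quad H_a=x_a\partial_{x_a}+y_a\partial_{y_a}+1 .
\]
This defines a map $U^{\otimes m}\to\cD$, under which $C_a=\Lambda(H_a)$. By the first fundamental theorem for $SL_2$, the algebra $\cD^{\fs}$ is generated by the $H_a$ and, for $a\neq b$, by
\[
X_{ab}=x_ay_b-x_by_a,\qquad Y_{ab}=\partial_{x_a}\partial_{y_b}-\partial_{x_b}\partial_{y_a},\qquad E_{ab}=x_a\partial_{x_b}+y_a\partial_{y_b}.
\]
These elements span a Lie algebra $\fg\cong\fso_{2m}$, with Cartan subalgebra $\fh$ spanned by the $H_a$. The roots of $X_{ab}$, $Y_{ab}$ and $E_{ab}$ are $\eps_a+\eps_b$, $-\eps_a-\eps_b$ and $\eps_a-\eps_b$, where $(\eps_a)$ is the standard basis of $\CC^m$. The root lattice $Q$ consists of the integer vectors with even sum, so resonance depends only on $\nu+Q$. Expanding $X_{ab}Y_{ab}$ gives the Capelli identity
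\begin{equation}\label{eq:cap}
P_{ab}=\tfrac12(H_a-1)(H_b-1)-X_{ab}Y_{ab},\qquad\text{that is,}\qquad C_{ab}=\Lambda(H_a+H_b-1)-X_{ab}Y_{ab}.
\end{equation}

Let $\cH=\cD^{\fs}/(\cD\fs)^{\fs}$, which is a quotient of $U(\fg)$. A \emph{weight module} is an $\cH$-module $\cM=\bigoplus_\nu\cM_\nu$, where $H_a=\nu_a$ on $\cM_\nu$.

\begin{prop}\label{pr:corr}
If $\cM$ is a simple weight module, each nonzero $\cM_\nu$ is an irreducible $sR(n)$-module with $C_a=\Lambda(\nu_a)$. Conversely, an irreducible $sR(n)$-module $V$ with $C_a=\Lambda(\nu_a)$ is isomorphic to $\cM_\nu$ for a simple weight module $\cM$, unique up to isomorphism. If $V$ is finite-dimensional, so is every weight space of $\cM$.
\end{prop}

\proof Let $\cH^\alpha$ be the part of $\cH$ of weight $\alpha\in Q$. The commutant of $\fh$ in $\cD$ is the quotient of $U^{\otimes m}[H_1,\dots,H_m]$ by the relations $C_a=\Lambda(H_a)$. The adjoint action of $\fs\oplus\fh$ is semisimple, so taking invariants is exact. In view of \eqref{eq:Z}, both $\cH^0/(H_a-\nu_a)_a$ and $sR(n)/(C_a-\Lambda(\nu_a))_a$ are therefore identified with the $\fs$-invariants of
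\[
U^{\otimes m}\Big/\Big(U^{\otimes m}\fs+\sum_aU^{\otimes m}\big(C_a-\Lambda(\nu_a)\big)\Big).
\]
If $\cM$ is simple and $0\neq v\in\cM_\nu$, then $\cM_\nu=\cH^0v$, which proves the first claim.

Conversely, $\cH\otimes_{\cH^0}V$ is generated by its weight space of weight $\nu$, which is $V$. Its proper submodules meet $V$ trivially, so it has a unique simple quotient $\cM$, and $\cM_\nu=V$. Any simple weight module having $V$ in weight $\nu$ is such a quotient. Finally, Dickson's lemma applied to PBW monomials shows that $\cH^\alpha$ is a finitely generated right $\cH^0$-module. So $\cM_{\nu+\alpha}=\cH^\alpha V$ is finite-dimensional when $V$ is.
\endproof

The Fourier transform on the leg $a$,
\[
x_a\mapsto\partial_{y_a},\quad y_a\mapsto-\partial_{x_a},\quad\partial_{x_a}\mapsto-y_a,\quad\partial_{y_a}\mapsto x_a,
\]
is an involution of $\cD$. It fixes $e_a,f_a,h_a$, and sends $H_a$ to $-H_a$ and $Y_{ab}$ to $-E_{ab}$. For a sign vector $\sigma$, let $\cM^\sigma$ be the twist of $\cM$ by the Fourier transforms on the legs with $\sigma_a=-1$. Then $(\cM^\sigma)_{\sigma\nu}=\cM_\nu$ as $sR(n)$-modules.

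\subsection{Irreducibility of the three families}

If $\cW$ is a simple $\cD$-module, then $\cW^{\fs}$ is zero or a simple $\cH$-module. Indeed, if $v,v'$ are invariant and $v'=uv$, one may replace $u\in\cD$ by its invariant component. In particular, $\cA=\CC[x,y]^{\fs}$ is a simple weight module. Its weights lie in $\ZZ_{>0}^m$ and its weight spaces are the $A(\nu)$.

\begin{prop}\label{pr:B}
Let $T=\{a,b,c\}$, and let $\mu$ be nonresonant with $\mu_k=1$ for $k\notin T$. There is a simple weight module $\cB_T(\mu)$ whose weights are the $\nu\in\mu+Q$ with $\nu_k\geq1$ for $k\notin T$, and whose weight spaces are the $B_T(\nu)$. On the line $\cB_T(\mu)_\mu$, one has
\begin{equation}\label{eq:three}
P_{kl}=0\ \ (k\notin T,\ l\in\Omega),\qquad C_{ab}=\Lambda(\mu_c),\quad C_{ac}=\Lambda(\mu_b),\quad C_{bc}=\Lambda(\mu_a).
\end{equation}
If $\sigma_k=1$ for all $k\notin T$, then $\cB_T(\mu)^\sigma\cong\cB_T(\sigma\mu)$.
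\end{prop}

\proof Put $\alpha=N(s_a\mu)$, $\beta=N(s_b\mu)$ and $\gamma=N(s_c\mu)$. These numbers and their sum $N(\mu)-1$ are not integers. The function $\Phi=X_{bc}^\alpha X_{ac}^\beta X_{ab}^\gamma$ is $\fs$-invariant and has weight $\mu$. It satisfies \eqref{eq:three}, since it involves only the legs of $T$. By \eqref{eq:cap},
\begin{equation}\label{eq:bf}
Y_{ab}\,\Phi=\gamma(\alpha+\beta+\gamma+1)\,X_{ab}^{-1}\Phi .
\end{equation}
Similar formulas hold for $Y_{ac}$ and $Y_{bc}$, and after integer shifts of the exponents.

Let $\Pi=X_{ab}X_{ac}X_{bc}$ and $\cW=\CC[x,y][\Pi^{-1}]\,\Phi$. A nonzero $\cD$-submodule of $\cW$ gives, after inverting $\Pi$, a nonzero ideal of $\CC[x,y][\Pi^{-1}]$ stable under all partial derivatives. This ideal is the whole ring, so the submodule contains some $\Pi^r\Phi$. By \eqref{eq:bf}, it contains $\Pi^r\Phi$ for all $r\in\ZZ$. Hence $\cW$ is simple, and so is $\cB_T(\mu):=\cW^{\fs}$.

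Where $X_{ab}\neq0$, an element of $SL_2$ brings $(x_a,y_a)$ and $(x_b,y_b)$ to $(1,0)$ and $(0,X_{ab})$. So the invariants are functions of the independent variables $X_{ab}$, $X_{ak}$ and $X_{bk}$, with $k\neq a,b$. A basis of $\cW^{\fs}$ is therefore
\[
X_{bc}^{\alpha'}X_{ac}^{\beta'}X_{ab}^{\gamma'}\prod_{k\notin T}X_{ak}^{p_k}X_{bk}^{q_k},\qquad(\alpha',\beta',\gamma')\in(\alpha,\beta,\gamma)+\ZZ^3,\quad p_k,q_k\in\NN.
\]
In a weight $\nu\in\mu+Q$, one has $p_k+q_k=\lambda_k$, and each choice of the $p_k$ determines $\alpha',\beta',\gamma'$ uniquely, with $\beta'+\sum p_k=N(s_b\nu)$. Setting $(x_b,y_b)=(0,1)$ and $(x_k,y_k)=(1,z_k)$ for $k\neq b$ intertwines the $e_k,f_k,h_k$, $k\neq b$, and identifies this weight space with $B_T(s_b\nu)$.

The values \eqref{eq:three} do not depend on the signs of $\mu_a,\mu_b,\mu_c$. The last claim thus follows from the uniqueness in proposition \ref{pr:corr}. It gives $\cB_T(\mu)_\nu\cong\cB_T(s_b\mu)_{s_b\nu}\cong B_T(\nu)$.
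\endproof

Every $B_T(\nu)$ occurs in this way: take $\mu=\nu-\sum_{k\notin T}\lambda_k(\eps_k+\eps_a)$.

We turn to $V(\nu)$. Let $\mu$ satisfy $N(\mu)=0$ and $|S|\geq2$, where $S=S(\mu)$. For each leg, define the simple module over the Weyl algebra in $x_a$
\[
\cX_a=\begin{cases}\CC[x_a]&\text{if }\mu_a\in\ZZ_{>0},\\ \CC[x_a^{\pm1}]/\CC[x_a]&\text{if }\mu_a\in\ZZ_{\leq0},\\ x_a^{\mu_a}\CC[x_a^{\pm1}]&\text{otherwise.}\end{cases}
\]
Set $\cX=\bigotimes_a\cX_a$ and $\cW=\cX[y_1,\dots,y_m]$. For $\nu\in\mu+\ZZ^m$, put $\bar\nu_a=-|\nu_a|$ if $\mu_a\in\ZZ_{\leq0}$, and $\bar\nu_a=\nu_a$ otherwise. The monomial basis shows that
\begin{equation}\label{eq:Wnu}
\cW_\nu\cong\bigotimes_{a\in\Omega}L(\bar\nu_a)\quad\text{if }\nu_k\geq1\text{ for all }k\notin S,
\end{equation}
and that $\cW_\nu=0$ otherwise. Let $e,f,h$ now denote the diagonal generators, and let $K_r$ be the space of vectors of $\cW$ with $ev=0$ and $hv=rv$. We define
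\begin{equation}
\cV(\mu)=K_{-2}/fK_0 .
\end{equation}
This makes sense because $efv=fev+hv=0$ for $v\in K_0$.

We use two elementary facts. First, $e$ is surjective on a tensor product if it is surjective on one factor and locally nilpotent on the others. Second, $f$ is injective on a tensor product of modules $L(\nu_k)$ if one of them is infinite-dimensional, as one sees from the top degree in that factor.

\begin{prop}\label{pr:V}
The space $\cV(\mu)$ is a simple weight module. It contains a nonzero vector of weight $\mu$ killed by all $Y_{ab}$. Its nonzero weight spaces are $\cV(\mu)_\nu\cong V(\bar\nu)$, for the $\nu\in\mu+Q$ such that $\nu_k\geq1$ for $k\notin S$, $N(\bar\nu)\geq0$ and $V(\bar\nu)\neq0$. Moreover, for every leg $b$, in $S$ or not, $V(\bar\nu)$ is a quotient of the module $M_b^{N(\bar\nu)}$ attached to $\bar\nu$.
\end{prop}

\proof \emph{The action.} The algebra $\cD^{\fs}$ acts on $\cV(\mu)$. An element of $(\cD\fs)^{\fs}$ has the form $u=\psi(e)f+\psi(f)e+\frac12\psi(h)h$, where $\psi:\fs\to\cD$ is equivariant. For $v\in K_{-2}$, we get $uv=\psi(e)fv-\psi(h)v=f\psi(e)v$, and $\psi(e)v\in K_0$. So $\cH$ acts.

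Let $\cX_{-2}$ be the part of $\cX$ of degree $-2$. It is the part of $\cV(\mu)$ of degree zero in $y$. It is killed by all $Y_{ab}$, and it contains the vector $\prod_ax_a^{\mu_a-1}$ of weight $\mu$. It is simple under the operators $x_a\partial_{x_b}$, because these generate the degree zero part of the Weyl algebra in $x$, over which $\cX$ is simple.

\emph{Generation.} We claim that $K_{-2}=\CC[X_{kl}]\,\cX_{-2}$. Take distinct $a,b\in S$, and let $\tilde\cX$ be obtained from $\cX$ by replacing $\cX_a$ with $x_a^{\mu_a}\CC[x_a^{\pm1}]$. Since $x_b$ is surjective on $\cX_b$, the operator $e$ is surjective on the kernel of the projection $\tilde\cX[y]\to\cW$. So every vector of $\cW$ killed by $e$ lifts to a vector killed by $e$. As $x_a$ is invertible on $\tilde\cX$, the elements of $\tilde\cX[y]$ are polynomials in $y_a$ and the $X_{ak}$ with coefficients in $\tilde\cX$. In these variables $e=x_a\partial/\partial y_a$. Its kernel is $\tilde\cX[X_{ak}]$, which proves the claim.

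\emph{Simplicity.} The space $\cW$ has a nondegenerate symmetric form for which the monomials are orthogonal, and $x_a,y_a$ are adjoint to $\partial_{x_a},\partial_{y_a}$. Then $e$ is adjoint to $f$, and $X_{kl}$ to $Y_{kl}$. The joint eigenspaces of $\fh$ and $h$ are finite-dimensional, so the radical of the form on $K_{-2}$ consists of the vectors $fv\in K_{-2}$ with $hv=0$. For such a vector $fev=efv=0$, hence $ev=0$. The radical is thus $fK_0$, and the form is nondegenerate on $\cV(\mu)$.

By the claim, any nonzero weight vector of $\cV(\mu)$ is then sent to a nonzero element of $\cX_{-2}$ by some monomial in the $Y_{kl}$. So a nonzero submodule contains $\cX_{-2}$, and is the whole of $\cV(\mu)$.

\emph{Weight spaces.} In \eqref{eq:Wnu}, the eigenvalue $h=-2$ occurs in degree $N=N(\bar\nu)$ in the variables $z$. Let $\chi_k(t)$ be the generating series of the degrees in $L(\bar\nu_k)$. Since $e$ is surjective and $f$ is injective,
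\[
\dim\cV(\mu)_\nu=[t^N]\,(1-t)^2\prod_{k}\chi_k,\qquad\dim M_b^d=[t^d]\,(1-t)\prod_{k\neq b}\chi_k .
\]
So $\dim\cV(\mu)_\nu$ equals $\dim M_b^N$ if $b\in S$, and $\dim M_b^N-\dim M_b^{N-\nu_b}$ if $b\notin S$.

Let $v_b$ be the highest weight vector of the factor $b$. The map $v\mapsto v_b\otimes v$, from $M_b^N$ to $\cV(\mu)_\nu$, commutes with the $P_{kl}$ for $k,l\neq b$, hence with $sR(n)$. Suppose that $v\neq0$ is in its kernel. Then $v_b\otimes v=fu$, with $u=\sum_{j\leq r}f_b^jv_b\otimes u_j\in K_0$ and a nonzero last term. Comparing coefficients gives
\[
f_b^{r+1}v_b=0,\qquad u_{j-1}=-fu_j,\qquad v=fu_0,\qquad eu_r=0.
\]
This is impossible if $b\in S$, so the map is then bijective. If $b\notin S$, it gives $r=\lambda_b$ and $v\in f^{\nu_b}M_b^{N-\nu_b}$, so the map is surjective by the dimension count.
\endproof

Every $V(\nu)$ occurs in this way: take $\mu=\nu-2N(\nu)\eps_b$ with $b\in S(\nu)$. By proposition \ref{pr:corr}, all the nonzero modules of section \ref{sec:fam} are therefore irreducible.

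\subsection{Completeness of the list}

We need the following theorem of Fernando \cite[Theorems 4.18 and 5.2]{Fe}. Let $\cM$ be a simple module over a complex semisimple Lie algebra which is the sum of finite-dimensional weight spaces for a Cartan subalgebra $\fh$. Then there is a parabolic subalgebra $\fl\oplus\fu$, with Levi factor $\fl\supseteq\fh$ and nilradical $\fu$, such that:
\begin{itemize}
\item the space $\cM^{\fu}$ of vectors killed by $\fu$ is nonzero, and all root vectors of $\fl$ act injectively on it;
\item all simple ideals of $\fl$ are of type $A$ or $C$.
\end{itemize}

\begin{prop}\label{pr:all}
A simple weight $\cH$-module with finite-dimensional weight spaces is a twist of $\cA$, of some $\cV(\mu)$ or of some $\cB_T(\mu)$.
\end{prop}

\proof Apply Fernando's theorem to the module $\cM$. There is $\xi\in\mathbb{R}^m$ such that the roots $\alpha$ of $\fl$ and of $\fu$ are given by $\alpha\cdot\xi=0$ and $\alpha\cdot\xi<0$ respectively. After a twist, all $\xi_a$ are nonnegative. Let $T=\{a\,|\,\xi_a=0\}$. If $|T|\geq2$, then $\fso_{2|T|}$ is an ideal of $\fl$, so $|T|\leq3$. Let $v$ be a nonzero vector of $\cM^{\fu}$ of weight $\mu$, and write $\lambda_a=\mu_a-1$.

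\emph{Case $|T|\leq1$.} All $Y_{ab}$ kill $v$, so $P_{ab}v=\frac12\lambda_a\lambda_bv$ for $a\neq b$, by \eqref{eq:cap}. Hence $\cM_\mu=\CC v$ is determined by $\mu$, and so is $\cM$. Since $P_{aa}v=\frac12\lambda_a(\lambda_a+2)v$, relation \eqref{eq:S1} reads
\[
\lambda_a\,N(\mu)=0\qquad\text{for all }a.
\]
If all $\lambda_a$ vanish, then $\cM\cong\cA$. Otherwise $N(\mu)=0$, so $S(\mu)\neq\emptyset$. If $|S(\mu)|\geq2$, then $\cM\cong\cV(\mu)$. If $S(\mu)=\{b\}$, then $-\mu_b=1+\sum_{k\neq b}\lambda_k$. In that case $A(s_b\mu)$ is the line attached to the top component of $\bigotimes_{k\neq b}L(\mu_k)$, on which $P_{kl}=\frac12\lambda_k\lambda_l$ for distinct $k,l\neq b$. So $\cM\cong\cA^{s_b}$.

\emph{Case $|T|=2$ or $3$.} For $a\in T$, the weights of $\cM^{\fu}$ are stable under adding $\pm2\eps_a$, which is a sum of two roots of $\fl$. For $k\notin T$, both $Y_{ak}$ and $E_{ak}$ kill $v$. Identity \eqref{eq:cap} and its Fourier transform on the leg $a$ give
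\[
P_{ak}v=\tfrac12(\mu_a-1)\lambda_k\,v=\tfrac12(-\mu_a-1)\lambda_k\,v .
\]
Thus $\mu_a\lambda_k=0$. The same holds for $\mu+2\eps_a$, so $\lambda_k=0$. As $Y_{kl}v=0$ for all $l\neq k$, we obtain $P_{kl}v=0$ for all $k\notin T$ and $l\in\Omega$. Consequently, $C_Iv=C_{T\setminus I}v$ for $I\subseteq T$.

If $T=\{a,b\}$, this gives $\Lambda(\mu_a+2j)=\Lambda(\mu_b)$ for all $j\in\ZZ$, which is absurd. So $T=\{a,b,c\}$, and $\cM_\mu=\CC v$ satisfies \eqref{eq:three}. By \eqref{eq:cap},
\[
X_{ab}Y_{ab}\,v=\tfrac14\big((\mu_a+\mu_b-1)^2-\mu_c^2\big)v .
\]
This is nonzero, and remains so when $\mu$ is shifted by $2j\eps_a$ or when $a,b,c$ are permuted. Hence none of the numbers $\pm\mu_a\pm\mu_b\pm\mu_c$ is an odd integer. This means that $\mu$ is not resonant, and $\cM\cong\cB_T(\mu)$.
\endproof

\subsection{Equivalent representations}

\begin{prop}\label{pr:iso}
The only isomorphisms between nonzero modules of section \ref{sec:fam} with different labels are:
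\begin{itemize}
\item[(i)] $B_T(\nu)\cong B_T(\sigma\nu)$, when $\sigma_k=1$ for all $k\notin T$;
\item[(ii)] $V(\nu)\cong V(s_as_b\nu)$, when $S(\nu)=\{a,b\}$ and $\nu_a,\nu_b\notin\ZZ$.
\end{itemize}
\end{prop}

\proof Suppose that two of these modules, with parameters $\nu$ and $\nu'$, are isomorphic. Then $\nu'=\sigma\nu$ for some $\sigma$, and the corresponding simple weight modules satisfy $\cM'\cong\cM^\sigma$.

Let $\Sigma(\cM)$ be the set of legs $a$ such that the entries $a$ of the weights of $\cM$ are neither all in $\ZZ_{>0}$ nor all in $\ZZ_{<0}$. It is unchanged by twisting. It is empty for $\cA$ and equals $T$ for $\cB_T(\mu)$. It equals $S$ for $\cV(\mu)$, whose set of weights is stable under $s_a$ when $\mu_a\in\ZZ_{\leq0}$. Resonance separates the last two families. So the two modules are in the same family and have the same set $\Sigma$, outside which $\nu'_k=\nu_k$. This settles the invariants and, with proposition \ref{pr:B}, the boxes.

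For $V(\nu)$, the integer entries of $\nu$ and $\nu'$ coincide, and we choose $\sigma_k=1$ for these. Suppose that $\sigma_a=-1$ for some $a$. If $|S|\geq3$, then $\nu+2j\eps_a$ is a weight of $\cM$ for all $j\in\NN$. So $\nu'-2j\eps_a$ is a weight of $\cM'$, which is impossible once $N$ becomes negative. Thus $S=\{a,b\}$. Since $N(\nu)-N(s_a\nu)=\nu_a\notin\ZZ$, we must have $\sigma=s_as_b$.

Conversely, in situation (ii), let $\mu_a=\nu_a$, $\mu_b=-\nu_a$ and $\mu_k=1$ for the other legs. Then $V(\nu)=\cV(\mu)_\nu$. On both lines $\cV(\mu)_\mu$ and $\cV(\sigma\mu)_{\sigma\mu}$, one has $P_{ab}=\frac12(1-\nu_a^2)$, and the other off-diagonal generators vanish. Hence $\cV(\sigma\mu)\cong\cV(\mu)^\sigma$, which gives (ii).
\endproof

\paragraph{Summary of the results.} Propositions \ref{pr:corr}--\ref{pr:iso} prove the classification.

\begin{theo}\label{th:special}
For every $n\geq3$, the finite-dimensional irreducible $sR(n)$-modules are, up to isomorphism, exactly the nonzero modules among:
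\begin{itemize}
\item $A(\nu)$, with $\nu\in\ZZ_{>0}^{n+1}$;
\item $V(\nu)$, with $S=S(\nu)$ of size at least $2$ and $N(\nu)\in\NN$, whose dimension is
\[
[t^{N(\nu)}]\ (1-t)^{2-|S|}\prod_{k\notin S}\big(1+t+\dots+t^{\nu_k-1}\big);
\]
\item $B_T(\nu)$, with $\nu$ nonresonant, $|T|=3$ and $T\supseteq S(\nu)$, whose dimension is $\prod_{k\notin T}\nu_k$.
\end{itemize}
On each of them $C_a=\frac14(\nu_a^2-1)$. The only repetitions in this list are those of proposition \ref{pr:iso}.
\end{theo}

The number of modules with given values of the $C_a$ can be read off from the list. Here is the integral case.

\begin{coro}
Let $\nu\in\ZZ_{>0}^{n+1}$, and consider the finite-dimensional irreducible $sR(n)$-modules with $C_a=\Lambda(\nu_a)$. If $N(\nu)\notin\ZZ$, there are exactly $\binom{n+1}{3}$ of them. If $N(\nu)\in\ZZ$ and $|\sum_a\sigma_a\nu_a|\geq n-1$ for all $\sigma$, there are exactly $2^n-n-1$ of them.
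\end{coro}

\proof In the first case $\nu$ is not resonant, and every $T$ is allowed. In the second case, $N(\sigma\nu)\geq0$ for exactly $2^n$ sign vectors. Those with at least two minus signs give distinct nonzero modules $V(\sigma\nu)$. Among the $n+1$ vectors $s_a$, at most one has $N(s_a\nu)<0$. If there is none, $A(\nu)\neq0$ and the total is $2^n-(n+2)+1$. If there is one, $A(\nu)=0$ and the total is $2^n-(n+1)$.
\endproof

\section{Representation theory of $R(n)$\label{sec:full}}

We now allow the Casimir elements to take nonzero values.

\paragraph{Dimension one.} By proposition \ref{pr:sym}, a one-dimensional module is a family of scalars $P_{ab}=P_{ba}$, $a\neq b$, such that $P_{ac}P_{bd}=P_{ad}P_{bc}$ for distinct legs. The $P_{aa}$ are then fixed by \eqref{eq:S1}. An example is $P_{ab}=p_ap_b$, with arbitrary $p_a\in\CC$.

\paragraph{Rank one.} This case is covered by \cite{HB}. The next lemma also deduces it from theorem \ref{th:special}.

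\begin{lemm}\label{lem:r3}
Fix values of $C_1,\dots,C_4$ and $w_{123}$. The corresponding quotient of $R(3)$ is isomorphic to the quotient of $sR(3)$ given by suitable other values of $C_1,\dots,C_4$. The isomorphism fixes $C_{12}$ and $C_{23}$.
\end{lemm}

\proof We use the presentation by $G=C_{12}$ and $G'=C_{23}$ given in \cite[appendix A]{CFR}:
\[
\tfrac12[G,[G,G']]=G^2+\{G,G'\}-\delta G-\alpha,\qquad\tfrac12[G',[G',G]]=G'^2+\{G,G'\}-\delta G'-\beta,
\]
where $\delta=\sum_aC_a$, $\alpha=(C_1-C_2)(C_3-C_4)$ and $\beta=(C_1-C_4)(C_3-C_2)$. By \cite[(2.8)]{CFR}, $w_{123}$ is the sum of a polynomial in $G,G',\delta,\alpha,\beta$ and of
\[
\gamma=(C_1C_3-C_2C_4)(C_2+C_4-C_1-C_3)+(C_1+C_3)(C_2+C_4).
\]
It suffices to show that $(C_1,\dots,C_4)\mapsto(\delta,\alpha,\beta,\gamma)$ is onto $\CC^4$, for we can then replace $\gamma$ by $\gamma-w_{123}$. Put $u=C_1+C_2-C_3-C_4$, $v=C_1+C_3-C_2-C_4$ and $z=C_1+C_4-C_2-C_3$. Then
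\[
4\alpha=v^2-z^2,\qquad4\beta=v^2-u^2,\qquad4\gamma=uvz-(\delta+1)v^2+\delta^2 .
\]
These equations are solved by taking for $v^2$ a root $t$ of the cubic equation $t(t-4\alpha)(t-4\beta)=\big((\delta+1)t-\delta^2+4\gamma\big)^2$, and choosing the signs of $u,v,z$ suitably.
\endproof

\paragraph{Any rank.} Relation \eqref{eq:key} reduces the general case to the previous ones.

\begin{theo}\label{th:full}
For every $n\geq3$, a finite-dimensional irreducible $R(n)$-module is of exactly one of the following types:
\begin{itemize}
\item[(a)] an $sR(n)$-module listed in theorem \ref{th:special};
\item[(b)] a one-dimensional module on which some Casimir element is nonzero;
\item[(c)] the pull-back by $\pi_J$, for a set $J$ of four legs, of an irreducible $R(3)$-module of dimension at least $2$ on which $w_{123}\neq0$.
\end{itemize}
In case (c), the set $J$ and the $R(3)$-module are unique.
\end{theo}

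\proof We may assume $n\geq4$. The Casimir elements act on the module $V$ by scalars. If all $\omega_J$ vanish, we are in case (a) by proposition \ref{pr:cas}. Suppose that $\omega_J\neq0$. For $a\notin J$ and distinct $b,c\in J$, relation \eqref{eq:key} reads
\begin{equation}\label{eq:prop}
\omega_J\,P_{ab}=\omega_{(J\cup\{a\})\setminus\{c\}}\,P_{bc}.
\end{equation}

Assume first that $P_{ab}\neq0$ on $V$ for some $a\notin J$ and $b\in J$. By \eqref{eq:prop}, the $P_{bc}$ with $c\in J\setminus\{b\}$ are nonzero multiples of $P_{ab}$. Applying \eqref{eq:prop} to the other legs outside $J$, we see that all $P_{bk}$, $k\neq b$, are multiples of $P_{ab}$. They commute, so $F_{bkl}=0$ for all $k,l$. Each $P_{bk}$ then commutes with all generators and is a scalar. Now \eqref{eq:S3} gives $P_{bk}P_{il}=P_{bl}P_{ik}$ for distinct $i,k,l\neq b$. Given $i\neq b$, choose $k\in J\setminus\{b,i\}$, so that $P_{bk}\neq0$. All $P_{il}$ with $l\neq b,i$ are then multiples of $P_{ik}$. Hence every $F$ vanishes, and $V$ has dimension one.

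Assume now that $P_{ab}=0$ for all $a\notin J$ and $b\in J$. Take distinct $a,a'\notin J$ and distinct $b,c\in J$. Since $F_{abc}=0$, relation \eqref{eq:S3} gives $P_{aa'}P_{bc}=0$. It follows that $\sum P_{bc}V$, summed over distinct $b,c\in J$, is a submodule killed by all $P_{aa'}$. It is nonzero, since otherwise the $P_{bb}$ with $b\in J$ would also vanish by \eqref{eq:S1}, and so would $\omega_J$. It is therefore $V$. Thus $P_{aa'}=0$, then $P_{aa}=0$ by \eqref{eq:S1}, and the action factors through $\pi_J$.

Finally, $\pi_J$ is surjective, sends $\omega_J$ to $w_{123}$ and kills the other $\omega_{J'}$. This gives the uniqueness.
\endproof

\section{Joint spectrum of the intermediate Casimir elements\label{sec:spec}}

Let $G_k=C_{1\dots k}$, and let $\Gamma$ be the commutative algebra generated by $G_2,\dots,G_{n-1}$. The elements $G_1$ and $G_n$ are central. Eigenvalues are counted with their algebraic multiplicities.

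\subsection{Triangular form and cyclic vector}

\begin{prop}\label{pr:spec}
Let $V$ be a nonzero $V(\nu)$ or $B_T(\nu)$. Let $\Sigma$ be $S(\nu)$ or $T$ accordingly, and suppose that $1,m\in\Sigma$. Then $V$ has a cyclic vector for $\Gamma$. The joint eigenvalues of the $G_k$ are
\begin{equation}\label{eq:spec}
\Lambda(\kappa_k),\qquad\kappa_k=\nu_1+\sum_{l=2}^k(\lambda_l-2p_l),
\end{equation}
where $(p_2,\dots,p_n)$ runs over the vectors with sum $N(\nu)$ such that $p_l\in\NN$ and $p_l<\nu_l$ for $l\notin\Sigma$. For $V(\nu)$, one also requires $p_l\in\NN$ for $l\in\Sigma$.
\end{prop}

\proof Choose a leg $b$ with $1<b<m$, and take it in $\Sigma$ if $|\Sigma|\geq3$. Let $M$ be $M_b^{N(\nu)}$ in the first case and $B_T(\nu)$ in the second. Set
\[
u_l=z_l-z_1\ \ (1<l<b),\qquad u_b=z_m-z_1,\qquad u_l=z_l-z_m\ \ (b<l<m).
\]
The monomials $u^p=\prod_lu_l^{p_l}$, with $p$ as in the statement but no upper bound on $p_b$, form a basis of $M$.

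Let $k<b$. In \eqref{eq:diff}, the derivative $\partial_1=-\sum_{j=2}^b\partial_{u_j}$ enters $G_k$ only through $\sum_{l=2}^ku_l(\lambda_l-u_l\partial_{u_l})\partial_1$. If the terms with $j>k$ are dropped, $G_k$ acts on $u^p$ as the Casimir element acts on the singular vector $\prod_{l\leq k}u_l^{p_l}$. Therefore
\begin{equation}\label{eq:left}
G_k\,u^p=\Lambda(\kappa_k)\,u^p-\sum_{l=2}^k(\lambda_l-p_l)\,u_l\sum_{j=k+1}^b\partial_{u_j}u^p .
\end{equation}
For $k\geq b$, we have $G_k=C_{k+1\dots m}$ and $\nu_m+\sum_{l=k+1}^n(\lambda_l-2p_l)=-\kappa_k$. The same computation gives
\begin{equation}\label{eq:right}
G_k\,u^p=\Lambda(\kappa_k)\,u^p+\sum_{l=k+1}^n(\lambda_l-p_l)\,u_l\Big(\partial_{u_b}-\sum_{j=b+1}^k\partial_{u_j}\Big)u^p .
\end{equation}
The off-diagonal terms increase $\sum_{l\neq b}|l-b|\,p_l$, so the $G_k$ are triangular. This proves \eqref{eq:spec} when $|\Sigma|\geq3$, since then $M=V$. When $|\Sigma|=2$, we use instead the basis \eqref{eq:Vbasis} with $a=1$ and $b=m$. Formula \eqref{eq:left} then holds for all $k$, with the sum over $j$ ending at $n$, and the conclusion is the same.

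For $l\neq b$, formulas \eqref{eq:left} and \eqref{eq:right} show that
\[
(G_l-G_{l-1})\,u^p=-(\lambda_l-p_l)\,p_b\,\frac{u_l}{u_b}\,u^p+\text{terms with the same exponent }p_b .
\]
The coefficient is nonzero whenever $u^pu_l/u_b$ belongs to the basis. By induction on $N(\nu)-p_b$, the vector $u_b^{N(\nu)}$ generates $M$ under $\Gamma$. By proposition \ref{pr:V}, $V$ is equal to $M$ or is a quotient of it, so $V$ is cyclic too.
\endproof

\begin{theo}\label{th:cyclic}
Every finite-dimensional irreducible $R(n)$-module has a cyclic vector for $\Gamma$. Consequently, $C_{12},C_{123},\dots,C_{1\dots n-1}$ are simultaneously diagonalizable on it if and only if their joint spectrum is nondegenerate.
\end{theo}

\proof On $A(\nu)$, the spectrum is nondegenerate by the Clebsch--Gordan rule.

Consider $V(\nu)$ or $B_T(\nu)$, and let $a=\min\Sigma$. The legs $1,\dots,a-1$ enter the construction as finite-dimensional tensor factors $L(\nu_k)$. Their product is a sum of irreducible components, which are separated by $G_2,\dots,G_{a-1}$. The module splits accordingly into joint eigenspaces. Each of these is zero or a module of the same family, in which the legs $1,\dots,a-1$ are replaced by a single one. Exchanging this new leg with $a$ does not change the remaining $G_k$. We proceed in the same way at the other end of $\Omega$. Each summand then satisfies the hypothesis of proposition \ref{pr:spec}, or has only three legs and dimension at most one. A direct sum of cyclic $\Gamma$-modules with disjoint spectra is cyclic.

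Case (b) of theorem \ref{th:full} is trivial. In case (c), one of the $G_k$ is sent by $\pi_J$ to $C_{12}$, which has a cyclic vector by lemma \ref{lem:r3} and the above.

Finally, the joint eigenspaces of a cyclic diagonalizable $\Gamma$-module have dimension one.
\endproof

The reduction in this proof, together with \eqref{eq:spec}, gives the joint spectrum of every module of theorem \ref{th:special}.

\subsection{The rank two case}

Take $n=4$ and $1,5\in\Sigma$. The joint spectrum of $C_{12}$ and $C_{123}$ on $V(\nu)$ is indexed by the integer points of the polygon
\[
0\leq p_2<\nu_2,\qquad0\leq p_4<\nu_4,\qquad N-\nu_3<p_2+p_4\leq N,
\]
where the inequality containing $\nu_l$ is omitted when $l\in S(\nu)$. It has up to six sides. For $B_{\{1,3,5\}}(\nu)$, it is indexed by a rectangle of size $\nu_2\times\nu_4$.

The representations of \cite[Theorem 3.2]{CFR} have the parameters
\[
\nu=\big(2j^{(1)}+1,\ 2j^{(2)}+1,\ -2j^{(3)}-1,\ 2j^{(4)}+1,\ 2j^{(0)}+1\big),
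\]
for which $N(\nu)$ is the integer $N$ of that paper. For generic $j^{(i)}$ with $N$ fixed, theorem \ref{th:special} shows that they are isomorphic to $V(\nu)$ and that no other finite-dimensional irreducible $sR(4)$-module has these central values. The polygon is then a triangle.

Nondiagonalizable cases do occur. For $\nu=(\frac12,\frac32,\frac13,\frac43,\frac43)$, one has $N=1$ and $\dim V(\nu)=3$. The three values of $(\kappa_2,\kappa_3)$ are $(1,-\frac53)$, $(-1,-\frac53)$ and $(1,\frac13)$. The first two give the same eigenvalues, so $C_{12}$ and $C_{123}$ are not simultaneously diagonalizable on this irreducible module.

\section{Conclusion\label{sec:concl}}

Theorems \ref{th:special} and \ref{th:full} give all the finite-dimensional irreducible representations of $R(n)$. Some related questions are not treated here.

\paragraph{Real symmetric representations.} By theorem \ref{th:cyclic}, an irreducible real symmetric representation always has a nondegenerate joint spectrum. We have not determined for which parameters the modules of our list have such a form. The definite multiplicity spaces of generic Verma modules are classified in \cite{KL}.

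\paragraph{Quiver varieties.} The central quotients of $sR(n)$ quantize quiver varieties attached to a star-shaped quiver, which is wild for $n\geq4$. The finite-dimensional modules of quantized quiver varieties are counted in \cite{BL} in finite type and in certain affine cases, and a general count is conjectured there. Theorem \ref{th:special} could be used to test it in wild type.

\paragraph{$q$-deformation.} It is natural to look for the same three families for the higher rank Askey--Wilson algebra of \cite{CFPR}, when $q$ is not a root of unity.

\appendix

\section{Proof of the symmetric presentation\label{app}}

We prove proposition \ref{pr:sym}. Relations \eqref{eq:S1} express $P_{im}$ and $P_{mm}$ in terms of the other generators.

\paragraph{Relations \eqref{eq:S2}.} For indices at most $n$, they are equivalent to \eqref{eq:R0} with $F$ antisymmetric. They imply that $C_I$ and $C_{I'}$ commute for nested or disjoint subsets of $\{1,\dots,n\}$. Since $C_I=C_{\Omega\setminus I}$, it follows that $P_{mm}$ is central, and that $C_{ab}$ commutes with $C_{cd}$ and $C_{abc}$ for all distinct legs. This is \eqref{eq:S2} on $\Omega$.

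\paragraph{Relations \eqref{eq:S3}.} For indices at most $n$, they coincide with \eqref{eq:R2}. Take next $(a,b,c,d)=(j,k,i,m)$, and expand $P_{im}$, $P_{jm}$ and $P_{km}$. The terms containing a fourth index $l\leq n$ cancel by \eqref{eq:R2}. As $P_{ij}+P_{ik}+P_{jk}$ commutes with $F_{ijk}$, what remains is
\[
[P_{jk},F_{ijk}]=(P_{jk}+P_{jj})P_{ik}-P_{ij}(P_{jk}+P_{kk}).
\]
This is \eqref{eq:R1}, because $[P_{jk},P_{ij}+P_{ik}]=0$. Given \eqref{eq:S2}, relation \eqref{eq:S3} is invariant under $a\leftrightarrow b$ and, by the Jacobi identity, under $(a,b,c,d)\mapsto(d,c,b,a)$. So the other positions of $m$ give nothing new.

\paragraph{Relations \eqref{eq:R3}.} They follow from the previous ones, as also observed in \cite{PB}. Write $2F_{jkl}=[P_{kl},P_{lj}]$ and $2F_{klr}=[P_{kl},P_{lr}]$. The Jacobi identity and \eqref{eq:R2} give
\begin{align*}
[F_{ijk},F_{jkl}]&=-\tfrac12[P_{jl}+P_{kl},P_{il}P_{jk}]=-(F_{ijl}+F_{ikl})P_{jk},\\
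[F_{ijk},F_{klr}]&=\tfrac12[P_{lr},P_{ik}P_{jl}-P_{il}P_{jk}]=F_{ilr}P_{jk}-F_{jlr}P_{ik}.
\end{align*}
The two presentations are therefore equivalent. \qed

\end{document}
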